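# Shy couplings exist in every bounded Lipschitz domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coupling of two reflected Brownian motions is *shy* if, with positive probability, they stay a positive distance apart forever. Co-adapted shy couplings do not exist in bounded convex domains. Bramson, Burdzy and Kendall asked whether the picture changes for couplings that are not co-adapted. We show that in every bounded Lipschitz domain of dimension at least two, any finite number of reflected Brownian motions can be coupled so that, almost surely, their separation never falls below a fixed fraction of its initial value. An arbitrarily short look into the future suffices for shyness. We also disprove the conjecture of the same authors that a domain with a shy co-adapted coupling has one given by a rigid motion.

## 1. Introduction

Let $D\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain. We write RBM for normally reflected Brownian motion in $\overline D$. A coupling $(X,Y)$ of two RBMs is *shy* if $\mathbb P(\inf_{t\ge0}|X_t-Y_t|>0)>0$.

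A coupling $(X^1,\dots,X^k)$ of Markov processes is *co-adapted at time $s$* if, given all $k$ paths up to time $s$, each $(X^i_{s+t})_{t\ge0}$ has the law of the $i$-th process started at $X^i_s$. It is *co-adapted* if this holds for every $s$. It has *lookahead at most $\delta$* if it is co-adapted at the times $0,h,2h,\dots$ for some $h\in(0,\delta]$.

### Previous results

Benjamini, Burdzy and Chen [3] introduced shy couplings and ruled out Markov ones in smooth, bounded, strictly convex planar domains. Kendall [9] ruled out co-adapted ones in all bounded convex planar domains, and in bounded strictly convex domains of any dimension.

The strongest results are due to Bramson, Burdzy and Kendall. Under uniform exterior sphere and interior cone conditions, there is no shy co-adapted coupling in a bounded CAT(0) domain [5]. This includes convex domains and simply connected planar domains. The same holds for a larger class that includes star-shaped domains [6].

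In the other direction, shy Markov couplings exist on many graphs [3] and, by work of Pascu and Popescu [10], on many manifolds without boundary. To my knowledge, all known examples in bounded Lipschitz domains rely on a symmetry without fixed points, such as the rotation of an annulus.

The last section of [5] raises the following two problems.

* **The non-co-adapted problem.** "Our methods do not lend themselves to the non-co-adapted case, and the question is open whether or not results change substantially if one is allowed to use such couplings."
* **The rigidity conjecture.** If a bounded domain supports a shy co-adapted coupling, then it supports one realized by a rigid-motion symmetry of the domain. See also Burdzy's problem list [7].

### New results

**Theorem 1.** *Let $D\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain and let $k\ge2$. There is $c=c(D,k)>0$ with the following property. For all distinct $x_1,\dots,x_k\in\overline D$ and all $\delta>0$, there is a coupling of RBMs $X^i$ started at $x_i$, with lookahead at most $\delta$, such that almost surely*
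$$\inf_{t\ge0}\ \min_{i\ne j}|X^i_t-X^j_t|\ \ge\ c\,\min\Big\{\min_{i\ne j}|x_i-x_j|,\ \sqrt\delta\Big\}.$$

So every nonexistence theorem above fails once any positive lookahead is allowed. This is new even for two particles in a disc. For large $\delta$ the bound is optimal up to the constant, as $t=0$ shows. The restriction $N\ge2$ is necessary, since two particles in an interval cannot pass each other and each visits both ends.

Call a coupling *rigid* if there is a Borel map $f$ such that $Y_t=f(X_t)$ almost surely for each $t$.

**Theorem 2.** *There is a bounded planar domain, satisfying the uniform exterior sphere and interior cone conditions, that has a shy co-adapted Markov coupling but no rigid shy coupling. Its only symmetry is the identity. In particular, the rigidity conjecture is false.*

### Method

The proof of Theorem 1 uses the idea with which Benjamini and Kozma [4] coupled two random walks in $\mathbb Z^4$ to have disjoint traces with positive probability. One does not construct the coupling explicitly. One shows that *hittable* paths, those that an independent path can hardly avoid, are unlikely. Hall's marriage theorem then supplies a coupling, and a separation condition on the endpoints allows iteration. (Bates and Podder [2] had used Hall's theorem for single steps of avoidance couplings on graphs.)

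In [4] each stage may fail, with summable probabilities. In a bounded domain all stages look alike, so we need a stage that never fails. We must therefore control every path, including those that race through the whole domain. Proposition 9 does this: dodging a path costs an arbitrarily small fraction of what it costs to produce that path. Lemma 4 extends the marriage step to $k$ marginals.

Theorem 2 is proved in Section 7 by a separate folding argument.

## 2. A general theorem

Let $(M,d)$ be a compact geodesic metric space with a Borel measure $m$, and let $B(x,s)$ denote a closed ball. A *diffusion* is a conservative Feller process on $M$ with continuous paths. We assume the following, for some $\alpha\ge2$, $A\ge1$ and $0<R\le\operatorname{diam}M$.

* **(V)** $m(B(x,s))\le As^\alpha$ for all $s>0$, and $m(B(x,s))\ge s^\alpha/A$ for $s\le R$.
* **(Q)** If $s\le R$ and $d(p,y),d(p',y)\in[s,2s]$, then $p$ and $p'$ are joined by a curve of length at most $As$ that stays at distance at least $s/A$ from $y$.
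* **(G)** Every diffusion considered has a transition density satisfying, for $0<t\le R^2$,
$$A^{-1}t^{-\alpha/2}e^{-A\,d(x,y)^2/t}\le p_t(x,y)\le A\,t^{-\alpha/2}e^{-d(x,y)^2/(At)}.$$

**Theorem 3.** *There is $c=c(\alpha,A,k)>0$ with the following property. For every $\delta>0$, any $k$ such diffusions, possibly with different transition densities and started at distinct points $x_i$, have a coupling with lookahead at most $\delta$ such that almost surely*
$$\inf_{t\ge0}\ \min_{i\ne j}d(X^i_t,X^j_t)\ge c\,\min\Big\{\min_{i\ne j}d(x_i,x_j),\ \sqrt\delta,\ R\Big\}.$$

**Proof of Theorem 1 from Theorem 3.** Take $M=\overline D$ with Lebesgue measure and the intrinsic metric, which is comparable to the Euclidean one. Then (V) holds with $\alpha=N$.

We use the following known result [1, 8]. RBM in a bounded Lipschitz domain is a diffusion on $\overline D$ whose transition density is continuous, positive and symmetric, and satisfies (G).

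To check (Q), let $\mathbb H\subset\mathbb R^N$ be a closed half-space. By compactness there are $\Lambda\ge1$ and $R_0>0$ such that each $y\in\overline D$ has a $\Lambda$-bi-Lipschitz chart $\varphi$ into $\mathbb H$ whose domain contains $B(y,R_0)$ and whose image contains all points of $\mathbb H$ within $R_0$ of $\varphi(y)$. For $s\le R_0/(2\Lambda)$, the points $\varphi(p)$ and $\varphi(p')$ lie in
$$\{w\in\mathbb H:\ s/\Lambda\le|w-\varphi(y)|\le2\Lambda s\}.$$
Rotate each of them about $\varphi(y)$, along a shortest arc, onto the ray from $\varphi(y)$ in the inward normal direction of $\mathbb H$. This is possible since $N\ge2$. Then join them along that ray. The resulting curve stays in the displayed set and has length at most $15\Lambda s$. Pulling it back gives (Q), after enlarging $A$.

Finally, $R$ can be absorbed into $c(D,k)$, because $D$ is bounded. ∎

## 3. A marriage lemma for $k$ marginals

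Let $\mu_1,\dots,\mu_k$ be probability measures, let $\mu$ be their product, and let $S$ be a measurable subset of the product space. Define
$$q_i(x)=\mu(S\mid\omega_i=x)$$
by integrating $\mathbf 1_S$ over the other coordinates. For $k=2$ this is the normalized degree of $x$ in the bipartite graph $S$. The argument of [4] verifies Hall's condition from the fact that small degrees are rare. Here is a version for any $k$.

**Lemma 4.** *If $\int q_i^{-1}d\mu_i\le1+k^{-2}$ for every $i$, then some coupling of $\mu_1,\dots,\mu_k$ is concentrated on $S$. If the $\mu_i$ depend measurably on a parameter, the coupling can be chosen measurably too.*

**Proof.** For $i\ne j$ set
$$K_{ij}(x,y)=\frac{\mu(S\mid\omega_i=x,\ \omega_j=y)}{q_i(x)},\qquad T_{ij}w(y)=\int K_{ij}(x,y)\,w(x)\,\mu_i(dx).$$
For almost every $x$ we have $0\le K_{ij}(x,\cdot)\le1/q_i(x)$ and $\int K_{ij}(x,y)\,\mu_j(dy)=1$. Hence $T_{ij}$ preserves integrals, and
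$$\iint(K_{ij}-1)^2\,d\mu_i\,d\mu_j=\iint K_{ij}^2\,d\mu_i\,d\mu_j-1\le\int q_i^{-1}d\mu_i-1\le k^{-2}.$$
It follows that $\|T_{ij}w\|_2\le\|w\|_2/k$ whenever $\int w\,d\mu_i=0$.

Let $W$ be the set of tuples $(w_1,\dots,w_k)$ with $0\le w_i\le1$ and $\int w_i\,d\mu_i=1/k$. It is complete for the metric $\max_i\|w_i-w_i'\|_2$. For $w\in W$,
$$0\le T_{ij}w_i\le\int\frac{w_i}{q_i}\,d\mu_i\le\frac1k+\int\Big(\frac1{q_i}-1\Big)d\mu_i\le\frac{k+1}{k^2}.$$
Therefore the map
$$(\Phi w)_j=1-\sum_{i\ne j}T_{ij}w_i$$
sends $W$ into $W$. It is a contraction with ratio $(k-1)/k$.

Let $w$ be its fixed point, and define a measure $\pi$ by
$$\frac{d\pi}{d\mu}(\omega)=\mathbf 1_S(\omega)\sum_{i=1}^k\frac{w_i(\omega_i)}{q_i(\omega_i)}.$$
Its $j$-th marginal has density $w_j+\sum_{i\ne j}T_{ij}w_i=1$ with respect to $\mu_j$. So $\pi$ is the required coupling.

The iterates of $\Phi$ started from $w_i\equiv1/k$ are jointly measurable in the parameter and the point. They converge geometrically in $L^2$, hence almost everywhere. Their upper limit is a jointly measurable version of $w$. ∎

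## 4. Four estimates

Until the rescaling at the end of Section 6, assume $R\ge2$. The constants $C,c>0$, and the meaning of "sufficiently small", depend only on $\alpha$, $A$ and $k$. Points are *$s$-separated* if their pairwise distances are at least $s$.

By (V) and (G),
$$\mathbb P_x(X_t\in B(y,s))\le A^2(s/\sqrt t)^\alpha\qquad(0<t\le4).\tag{1}$$
Put $\eta=1/(8k^2)$, and fix $r=r(\alpha,A,k)\in(0,1)$ with
$$k^2A^2(2r)^\alpha\le\eta.\tag{2}$$

**Lemma 5.** *For $0<t\le4$ and $u>0$,*
$$\mathbb P_x\Big(\sup_{s\le t}d(x,X_s)\ge u\Big)\le Ce^{-cu^2/t}.$$

**Proof.** Summing (G) over dyadic annuli gives $\mathbb P_y(d(y,X_s)\ge u/2)\le Ce^{-cu^2/t}$ for all $y$ and all $s\le t$. Let $\tau$ be the first time $X$ is at distance $u$ from $x$. If $\tau\le t$, then $d(x,X_t)\ge u/2$ or $d(X_\tau,X_t)\ge u/2$. Apply the strong Markov property at $\tau$. ∎

**Lemma 6.** *Let $X,Y$ be independent diffusions started at distance at least $r$. For $0<\varepsilon\le r/4$,*
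$$\mathbb P\Big(\min_{t\le2}d(X_t,Y_t)\le\varepsilon\Big)\le\frac C{\log(1/\varepsilon)}.$$

**Proof.** Let $J$ be the Lebesgue measure of $\{t\le3:d(X_t,Y_t)\le\varepsilon\}$. At any such time, one of the processes is at least $r/4$ from its starting point. Conditioning on the other one gives
$$\mathbb EJ\le C\varepsilon^\alpha\int_0^3t^{-\alpha/2}e^{-cr^2/t}\,dt\le C\varepsilon^\alpha.$$

Now start the processes at points $x',y'$ with $d(x',y')\le\varepsilon$, and let $\varepsilon^2\le t\le1$. With probability at least $c$ we have $X_t\in B(x',\sqrt t)$. Given such an $X_t$, the ball $B(X_t,\varepsilon)$ lies within $3\sqrt t$ of $y'$. So it contains $Y_t$ with probability at least $c\varepsilon^\alpha t^{-\alpha/2}\ge c\varepsilon^\alpha/t$.

By the strong Markov property, $\mathbb EJ$ is therefore at least $c\varepsilon^\alpha\log(1/\varepsilon)$ times the probability in the statement. ∎

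Next we measure the roughness of a continuous path $\gamma:[0,\infty)\to M$ at a scale $\rho\in(0,1)$. Set $\tau_0=0$ and
$$\tau_{n+1}=(\tau_n+\rho^2)\wedge\inf\{t>\tau_n:\ d(\gamma(t),\gamma(\tau_n))=\rho\}.$$
Let $L$ be the first index with $\tau_L\ge1$. It is finite by uniform continuity, and $\tau_L\le2$. Define
$$I_n=[\tau_n,\tau_{n+1}],\qquad\xi_n=\frac{\rho^2}{\tau_{n+1}-\tau_n}\ge1,\qquad H_\rho(\gamma)=\sum_{n<L}\xi_n.$$

**Lemma 7.** *There is $\beta>0$, independent of $\rho$, such that $\mathbb E_x\,e^{\beta H_\rho(X)}\le e^{C/\rho^2}$.*

**Proof.** By Lemma 5, $\mathbb P(\xi_n>u\mid\mathcal F_{\tau_n})\le Ce^{-cu}$ for $u\ge1$. Take $\beta=c/2$. Choose $u$ so that $\mathbb E[e^{\beta\xi_n}\mathbf 1_{\xi_n>u}\mid\mathcal F_{\tau_n}]\le1/2$, and then $\Lambda$ so that $e^{\beta u-\Lambda/u}\le1/2$. These choices give
$$\mathbb E[e^{\beta\xi_n-\Lambda/\xi_n}\mid\mathcal F_{\tau_n}]\le1.$$
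The products of these factors form a nonnegative supermartingale. Stop it at $L$, and use $\sum_{n<L}1/\xi_n=\tau_L/\rho^2\le2/\rho^2$. ∎

For a Lipschitz path $f$, write $\mathcal E(f)=\int_0^1|f'|^2dt$ for its energy, where $|f'|$ is its speed.

**Lemma 8.** *For every Lipschitz $f:[0,1]\to M$ and $\rho\in(0,1)$,*
$$\mathbb P_{f(0)}\Big(\sup_{t\le1}d(X_t,f(t))\le\rho\Big)\ge\exp\big(-C\mathcal E(f)-C\rho^{-2}\big).$$

**Proof.** Let $b=\rho/(\Lambda+2)$, where $\Lambda$ is a large constant. Extend $f$ to be constant after time 1, and form $\tau_n$ and $\xi_n$ for $f$ at scale $b$. If $\xi_n>1$, then $f$ moves distance $b$ during $I_n$, so $\xi_n\le\int_{I_n}|f'|^2$ by Cauchy–Schwarz. At most $2/b^2$ indices $n<L$ have $\xi_n=1$. Thus
$$H_b(f)\le\mathcal E(f)+2/b^2.$$

Suppose $X_{\tau_n}\in B(f(\tau_n),b)$. By (V) and (G), $X_{\tau_{n+1}}\in B(f(\tau_{n+1}),b)$ with conditional probability at least $A^{-2}e^{-9A\xi_n}$. By Lemma 5, $X$ moves distance $\Lambda b$ from $X_{\tau_n}$ during $I_n$ with conditional probability at most $Ce^{-c\Lambda^2\xi_n}$. Since $\xi_n\ge1$, we can fix $\Lambda$ so that the second bound is at most half the first.

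So with conditional probability at least $e^{-C\xi_n}$, the process reaches the next ball and stays within $(\Lambda+2)b=\rho$ of $f$ during $I_n$. Multiply over $n<L$. ∎

## 5. Hittable paths are unlikely

Fix $r$-separated points $x_1,\dots,x_k$. Let $\mu_i$ be the law on $C([0,1],M)$ of the $i$-th diffusion started at $x_i$. Let $S_\varepsilon$ be the set of $k$-tuples of paths that are $\varepsilon$-separated at every time in $[0,1]$ and $r$-separated at time 1. Put
$$q_{i,\varepsilon}(\gamma)=\mu\big(S_\varepsilon\mid\omega_i=\gamma|_{[0,1]}\big).$$

**Proposition 9.** *For all sufficiently small $\rho$, every $i$, and every continuous $\gamma:[0,\infty)\to M$ with $\gamma(0)=x_i$,*
$$q_{i,\rho}(\gamma)\ge\exp\big(-C\rho^{-2}-C\sqrt\rho\,H_\rho(\gamma)\big).$$

The point is that the coefficient $C\sqrt\rho$ tends to zero, while the exponent $\beta$ in Lemma 7 stays fixed.

**Proof.** We may take $i=k$. Form $\tau_n,I_n,\xi_n,L$ and $H=H_\rho(\gamma)$ from $\gamma$, and put $y_n=\gamma(\tau_n)$. All of these are deterministic. Put $a=\rho^{1/4}$. We construct paths $f_1,\dots,f_{k-1}$ that avoid $\gamma$ and each other, and whose energy is controlled.

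*Step 1: guide paths.* We claim that there are $\rho^{-1}$-Lipschitz paths $z_j:[0,2]\to M$, for $j<k$, with these properties:

* **(a)** $d(x_j,z_j(t))\le Ca$ for $t\le a^2$.
* **(b)** The points $z_j(t)$ are $a^2$-separated for every $t\le1$.
* **(c)** The points $z_1(1),\dots,z_{k-1}(1),\gamma(1)$ are $3r/2$-separated.
* **(d)** $\sum_{j<k}\sum_{n<L}\xi_n\,\mathbf 1\{d(z_j(\tau_n),y_n)\le a^2\}\le Ca^2H$.

Run independent diffusions $Z^j$ from $x_j$, and put $\zeta_j(t)=Z^j_{a^2+t}$. If $\Lambda$ is a large constant and $a$ is small, each of the following five events fails with probability at most $1/6$.

1. For every $j$ and every integer $l\ge0$ with $la^6\le2$, the path $\zeta_j$ stays within $a^2$ of $\zeta_j(la^6)$ during $[la^6,(l+1)a^6]$. By Lemma 5, this fails with probability at most $Ca^{-6}e^{-c/a^2}$.
2. $d(x_j,\zeta_j(t))\le\Lambda a$ for all $j$ and all $t\le a^2$. Use Lemma 5.
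3. The points $\zeta_j(t)$ are $5a^2$-separated for all $t\le1$. Use Lemma 6.
4. The points $\zeta_1(1),\dots,\zeta_{k-1}(1),\gamma(1)$ are $2r$-separated. Use (1) and (2).
5. $\sum_{j<k}\sum_{n<L}\xi_n\mathbf 1\{d(\zeta_j(\tau_n),y_n)\le3a^2\}\le\Lambda a^2H$. By (1), each indicator has mean at most $A^2(3a)^\alpha\le Ca^2$, so Markov's inequality applies.

Fix an outcome in all five events. Let $z_j$ interpolate $\zeta_j$ at the times $la^6$ by constant-speed geodesics. On $[0,2]$ its speed is at most $a^{-4}=\rho^{-1}$, and $d(z_j,\zeta_j)\le2a^2$. Properties (a)–(d) follow.

*Step 2: dodging $\gamma$.* Fix $j$, and write $z=z_j$, $s=6A\rho$ and $u_n=d(z(\tau_n),y_n)$. During $I_n$, each of $z$ and $\gamma$ stays within $\rho$ of its position at time $\tau_n$. Hence $|u_{n+1}-u_n|\le2\rho$.

For $0\le n\le L$, let $p_n=z(\tau_n)$ if $u_n\ge s+\rho$. Otherwise let $p_n$ be any point at distance exactly $s+\rho$ from $y_n$. Such a point exists because $M$ is geodesic with diameter at least 2. Define $f_j$ on $I_n$, for $n<L$, as follows.

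* If $u_n\ge s+3\rho$, then $p_n=z(\tau_n)$ and $p_{n+1}=z(\tau_{n+1})$. Put $f_j=z$ on $I_n$.
* If $u_n<s+3\rho$, then both $d(p_n,y_n)$ and $d(p_{n+1},y_n)$ lie in $[s,s+6\rho]\subset[s,2s]$. Let $f_j$ traverse, at constant speed, the curve from $p_n$ to $p_{n+1}$ given by (Q). Its length is at most $6A^2\rho$, so $\int_{I_n}|f_j'|^2\le C\xi_n$.

The pieces agree at their endpoints. In both cases $f_j$ stays at distance at least $6\rho$ from $y_n$ during $I_n$. For all $t\le1$ we thus have
$$d(f_j(t),\gamma(t))\ge5\rho,\qquad d(f_j(t),z_j(t))\le C\rho.\tag{3}$$
For small $\rho$ we have $s+3\rho\le a^2$, so (d) gives
$$\sum_{j<k}\mathcal E(f_j)\le k\rho^{-2}+Ca^2H.\tag{4}$$

*Step 3: the start.* The path $f_j$ does not yet begin at $x_j$. Let $n_0=\lfloor r/(4\rho)\rfloor\ge r/(8\rho)$ and $\sigma=\tau_{n_0}$. Then $\sigma\le n_0\rho^2\le\rho\le a^2$, so $n_0<L$. The path $\gamma$ stays in $B(x_k,r/4)$ up to time $\sigma$. By Cauchy–Schwarz,
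$$n_0^2\le\Big(\sum_{n<n_0}\xi_n\Big)\Big(\sum_{n<n_0}\xi_n^{-1}\Big)\le\frac{H\sigma}{\rho^2},\qquad\text{so}\qquad\frac1\sigma\le\frac{64H}{r^2}.$$

On $[0,\sigma]$, replace $f_j$ by a constant-speed geodesic from $x_j$ to $f_j(\sigma)$. By (a) and (3), its length is at most $Ca$, which is less than $r/4$ for small $\rho$. Its energy is at most $Ca^2/\sigma\le Ca^2H$. So (4) still holds, with a larger $C$.

*Step 4: conclusion.* Consider the $k$ paths $f_1,\dots,f_{k-1},\gamma$, with $\rho$ small.

* On $[0,\sigma]$ they are $r/2$-separated, since each is within $r/4$ of its starting point.
* On $[\sigma,1]$ they are $3\rho$-separated, by (b) and (3).
* At time 1 they are $(r+2\rho)$-separated, by (c) and (3).

Hence $(X^1,\dots,X^{k-1},\gamma)\in S_\rho$ whenever each $X^j$ stays within $\rho$ of $f_j$ on $[0,1]$. Independence, Lemma 8 and (4) finish the proof, since $a^2=\sqrt\rho$. ∎

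## 6. Proof of Theorem 3

**One stage.** Fix $\rho$ so small that Proposition 9 holds and its constant satisfies $2C\sqrt\rho\le\beta$. For $\varepsilon\le\rho$ we have $S_\varepsilon\supset S_\rho$. Lemma 7 therefore gives
$$\int q_{i,\varepsilon}^{-2}\,d\mu_i\le C_0,\tag{5}$$
where $C_0$ depends only on $\alpha$, $A$ and $k$.

Let $e_i(\gamma)$ be the $\mu$-probability, given $\omega_i=\gamma$, that some pair of paths is within distance $\varepsilon$ at some time in $[0,1]$. By Lemma 6,
$$\int e_i\,d\mu_i\le C/\log(1/\varepsilon).$$
Whatever $\gamma$ is, the endpoint condition fails with conditional probability at most $\eta$, by (1) and (2). Thus $q_{i,\varepsilon}\ge1-\eta-e_i$.

On $\{e_i\le\eta\}$ we get $q_{i,\varepsilon}^{-1}\le1+4\eta=1+1/(2k^2)$. On the complement we use Cauchy–Schwarz, (5) and Markov's inequality. This yields
$$\int q_{i,\varepsilon}^{-1}\,d\mu_i\le1+\frac1{2k^2}+\Big(\frac{C\,C_0}{\eta\log(1/\varepsilon)}\Big)^{1/2}.$$
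Fix $\varepsilon=\varepsilon(\alpha,A,k)>0$ so that the right side is at most $1+k^{-2}$. For every $r$-separated $x=(x_1,\dots,x_k)$, Lemma 4 gives a coupling $\pi_x$ of $\mu_1,\dots,\mu_k$ with $\pi_x(S_\varepsilon)=1$, depending measurably on $x$.

**Iteration.** Start from an $r$-separated configuration. Given the paths up to an integer time $n$, continue them on $[n,n+1]$ according to $\pi_{(X^1_n,\dots,X^k_n)}$. The new endpoints are again $r$-separated, so the construction continues forever. Almost surely the paths are $\varepsilon$-separated at all times.

Given the joint past at time $n$, the next piece of $X^i$ has the law of the $i$-th diffusion started at $X^i_n$. By induction and the Markov property, the same is true of the whole future of $X^i$. So the marginals are correct, and the coupling is co-adapted at integer times.

**Rescaling.** Now let $R$, $\delta$ and $s_0=\min_{i\ne j}d(x_i,x_j)>0$ be arbitrary. Put
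$$\lambda=\max\{2/R,\ r/s_0,\ \delta^{-1/2}\}.$$
Replace $d$, $m$ and $X_t$ by $\lambda d$, $\lambda^\alpha m$ and $X_{t/\lambda^2}$. Conditions (V), (Q) and (G) hold with the same $\alpha$ and $A$, and with $\lambda R\ge2$ in place of $R$. The starting points become $r$-separated, so the construction applies.

In the original units, the lookahead is at most $\lambda^{-2}\le\delta$, and the separation is at least
$$\varepsilon/\lambda\ge\tfrac12\,\varepsilon\min\{s_0,\sqrt\delta,R\}.$$
This proves Theorem 3, and with it Theorem 1. ∎

## 7. Shy couplings need not be rigid

We first identify all rigid couplings.

**Proposition 10.** *If $(X,Y)$ is a rigid coupling of RBMs in a bounded Lipschitz domain $D$, then almost surely $Y=g(X)$ for an isometry $g$ of $\mathbb R^N$ with $g(\overline D)=\overline D$.*

**Proof.** Let $Y_t=f(X_t)$, let $m$ be normalized Lebesgue measure, and let $P_t$ be the semigroup. The transition density is positive and continuous, so the laws of $X_s$ and $Y_s$ converge to $m$ in total variation. Letting $s\to\infty$ in $\mathbb E[u(Y_s)v(Y_{s+t})]$ gives
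$$\langle u\circ f,\,P_t(v\circ f)\rangle=\langle u,P_tv\rangle$$
for bounded Borel $u,v$. Taking $v=1$ shows that $f$ preserves $m$. Hence $Uu=u\circ f$ is an isometry of $L^2(m)$ with $U^*P_tU=P_t$. Expanding the square shows that $\|P_tUu-UP_tu\|_2^2=0$. So $U$ commutes with $P_t$.

If $u$ is continuous, then $P_tu\to u$ uniformly as $t\to0$. The continuous functions $P_tUu$ equal $UP_tu$ almost everywhere, so they converge to $Uu$ in $L^\infty$. Applying this to the coordinate functions shows that $f$ agrees almost everywhere with a continuous map $g:\overline D\to\overline D$. By path continuity, $Y=g(X)$ almost surely.

The eigenspaces of the generator are finite-dimensional, so $U$ maps each onto itself. Thus every eigenfunction has the form $\psi\circ g$ with $\psi$ an eigenfunction. The eigenfunctions span a dense subspace of $C(\overline D)$, because $P_t:L^2\to C(\overline D)$ is bounded and $P_tu\to u$ uniformly for continuous $u$. So they separate points, and $g$ is injective. By invariance of domain, $g(D)\subset D$.

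Since $U$ commutes with the generator, $\Delta(u\circ g)=(\Delta u)\circ g$ weakly in $D$ for every $u\in C_c^\infty(D)$. Choosing $u$ locally equal to a coordinate shows that $g$ is harmonic, hence smooth. Choosing $u$ locally equal to a product of two coordinates gives $\nabla g_i\cdot\nabla g_j=\delta_{ij}$.

So $g$ is a local isometry of the connected open set $D$, and it extends to an isometry of $\mathbb R^N$. The set $g(\overline D)$ is closed and has full measure in $\overline D$, so it equals $\overline D$. ∎

Such a $g$ fixes the centroid of $D$. If $D$ is convex, $X$ comes arbitrarily close to the centroid almost surely. By Theorem 1, therefore, *every bounded convex domain of dimension at least two has a shy coupling, and none has a rigid shy coupling.* A co-adapted example needs a different construction. An example on a graph appears in [3, Example 3.9].

**Proof of Theorem 2.** *The domain.* Let $O$ be the union of the closed discs of radius $1/4$ centred at the points of $\mathbb Z^2$ and of $\mathbb Z^2+(\frac12,\frac12)$. Set
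$$\Omega=(0,1)^2\setminus O,\qquad D=\operatorname{int}\big(([0,3]\times[0,1])\cup([0,1]\times[1,2])\big)\setminus O.$$
So $D$ consists of four copies of $\Omega$ joined in an L shape. Its boundary is made of segments and circular arcs, and every corner has interior angle $\pi/2$. It satisfies the uniform exterior sphere and interior cone conditions.

A symmetry of $D$ permutes the centres of its four holes, and that set of four points has no nontrivial symmetry. By Proposition 10, every rigid coupling in $D$ has $Y=X$, so it is not shy.

*Folding.* Define 1-Lipschitz maps $F_1,F_2:\overline D\to\overline\Omega$ by
$$F_1(x)=\big(\operatorname{dist}(x_1,2\mathbb Z),\ \operatorname{dist}(x_2,2\mathbb Z)\big),\qquad F_2(x)=(1,1)-F_1(x).$$
Each maps each of the four copies isometrically onto $\overline\Omega$.

Let $\phi$ be a Neumann eigenfunction of $\Omega$ with eigenvalue $\kappa$. Then $\phi\circ F_i\in H^1(D)$, because the traces agree on common edges. For $v\in H^1(D)$, let $\bar v\in H^1(\Omega)$ be the sum of its four restrictions, transported to $\Omega$ by $F_i$. Then
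$$\int_D\nabla(\phi\circ F_i)\cdot\nabla v=\int_\Omega\nabla\phi\cdot\nabla\bar v=\kappa\int_\Omega\phi\,\bar v=\kappa\int_D(\phi\circ F_i)\,v.$$
So $\phi\circ F_i$ is a Neumann eigenfunction of $D$ with the same eigenvalue. By density,
$$P^D_t(u\circ F_i)=(P^\Omega_tu)\circ F_i\qquad\text{for all }u\in C(\overline\Omega).$$
Hence $F_i$ maps RBM in $D$, from any starting point, to RBM in $\Omega$.

*The coupling.* Let $K^i_x(\zeta,\cdot)$ be the conditional law of RBM in $D$ from $x$, given that its image under $F_i$ is the path $\zeta$. Choose it jointly measurable in $x$ and $\zeta$.

For $x,y$ with $F_1(x)=F_2(y)$, run an RBM $Z$ in $\Omega$ from this common point. Given $Z$, sample $X$ from $K^1_x(Z,\cdot)$ and, independently, $Y$ from $K^2_y(Z,\cdot)$. Call the joint law $\mathbb P_{x,y}$. Both marginals are RBMs in $D$, and almost surely, for all $t$,
$$|X_t-Y_t|\ge|F_1(X_t)-F_1(Y_t)|=2\,\big|Z_t-(\tfrac12,\tfrac12)\big|\ge\tfrac12.$$
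So the coupling is shy.

*Co-adaptedness.* Fix $t$, and use superscripts $-$ and $+$ for the parts of a path before and after $t$. By the Markov property and folding, given $X^-$ the path $Z^+$ is an RBM from $Z_t$. Given $X^-$ and $Z^+$, the path $X^+$ has law $K^1_{X_t}(Z^+,\cdot)$. In particular, the conditional law of $X^-$ given all of $Z$ depends only on $Z^-$. The corresponding statements hold for $Y$.

Since $X$ and $Y$ are independent given $Z$, the conditional law of $(X^-,Y^-)$ given $Z$ also depends only on $Z^-$. So, given $(X^-,Y^-)$, the path $Z^+$ is still an RBM from $Z_t$. Given $Z^+$ as well, $X^+$ and $Y^+$ are independent with laws $K^1_{X_t}(Z^+,\cdot)$ and $K^2_{Y_t}(Z^+,\cdot)$.

Thus $(X^+,Y^+)$ has conditional law $\mathbb P_{X_t,Y_t}$ given the joint past. The coupling is therefore Markov and co-adapted. ∎

Two questions are not settled here. One is the other conjecture of [5], that no bounded contractible domain has a shy *co-adapted* coupling. The other is whether $k$ particles can be kept at distance of order $k^{-1/N}$, the most that volume allows.
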